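# Sharp upper tails of line ensembles via a Cameron–Martin shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganguly and Hegde proved that the top curve of a Brownian Gibbs line ensemble, under stationarity and correlation assumptions, has one-point upper tail and density $\exp(-\frac43\theta^{3/2}+O(\theta^{3/4}))$. We give a short proof under the same assumptions, at zero and positive temperature, and reduce the error to $\theta^{1/2}$ up to logarithms. The proof needs no limit shape for the conditioned curve. One resampling gives the upper bound on the tail, and one Cameron–Martin shift gives a monotonicity formula from which the other three bounds follow. We also obtain the $k$-point upper tail for every $k$.

## 1. Introduction, results, and proof ideas

A line ensemble is a sequence $\mathcal L=(\mathcal L_1,\mathcal L_2,\dots)$ of random continuous functions on $\mathbb R$. In the Kardar–Parisi–Zhang (KPZ) class, the two basic examples are the parabolic Airy line ensemble [CH14] and the KPZ line ensemble [CH16]. Their top curves are the parabolic Airy$_2$ process and the scaled narrow-wedge solution of the KPZ equation. In both, the top curve fluctuates around the parabola $p(x)=-x^2$ and is locally a Brownian bridge repelled by the second curve.

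Ganguly and Hegde [GH] found the sharp upper tail and density of $\mathcal L_1(0)$ for a class of ensembles containing both examples. Their argument first determines the shape of $\mathcal L_1$ given that $\mathcal L_1(0)$ is large. Here we prove the tail and density estimates directly. Throughout,
$$A(x)=\mathcal L_1(x)+x^2,\qquad F(\theta)=\mathbb P(\mathcal L_1(0)\ge\theta).$$

### 1.1. Assumptions on the line ensemble

We work with the hypotheses of [GH, Sections 1.2 and 1.7].

**(i) Stationarity and Gibbs property.** The process $A$ is stationary, and $\mathcal L$ has the $H_t$-Brownian Gibbs property for some $t\in(0,\infty]$ (see Section 2.1).

**(ii) Correlation inequalities.** Part (a) holds, together with at least one of (b) and (b′). Below, $U,U',V$ are Borel sets of continuous functions on a compact interval, with $U,U'$ increasing.

- (a) (FKG) $\mathbb P(\mathcal L_1\in U\cap U')\ge\mathbb P(\mathcal L_1\in U)\,\mathbb P(\mathcal L_1\in U')$.
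- (b) (BK) $\mathbb P(\mathcal L_2\in U,\mathcal L_1\in V)\le\mathbb P(\mathcal L_1\in U)\,\mathbb P(\mathcal L_1\in V)$.
- (b′) (Weak BK) There is $C_0$ such that, for all large $\theta$, all $x_0$, all $M>C_0(\theta+x_0^2)^{3/4}$ and all intervals $I$ with $\log|I|\le(\log M)^2$,
$$\mathbb P\Big(\sup_I(\mathcal L_2-p)>(\log M)^{C_0}\ \Big|\ \mathcal L_1(x_0)\ge\theta\Big)\le\tfrac12 .$$

**(iii) Monotonicity in conditioning.** The conditional law of $\mathcal L$ given the values of $\mathcal L_1$ at finitely many points is stochastically increasing in those values.

**(iv) A priori tails.** For some $c_1,c_2,\alpha,\beta>0$ and all large $\theta$, we have $e^{-c_1\theta^\alpha}\le F(\theta)\le e^{-c_2\theta^\beta}$.

### 1.2. Main results on tail asymptotics

By the Gibbs property, $\mathcal L_1(0)$ has a density $\rho$. Bounds on $\rho$ are understood up to Lebesgue null sets.

**Theorem 1 (One-point density).** *Assume (i)–(iv). There are $C$ and $\theta_0$ such that, for $\theta>\theta_0$,*
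$$\exp\Big(-\tfrac43\theta^{3/2}-C\theta^{1/2}\Big)\le\rho(\theta)\le\exp\Big(-\tfrac43\theta^{3/2}+\theta^{1/2}(\log\theta)^C\Big).$$

**Theorem 2 (One-point tail).** *Assume (i), (ii) and (iv). There are $C$ and $\theta_0$ such that, for $\theta>\theta_0$,*
$$\exp\Big(-\tfrac43\theta^{3/2}-C\theta^{1/2}\Big)\le F(\theta)\le\exp\Big(-\tfrac43\theta^{3/2}+\theta^{1/2}(\log\theta)^C\Big).$$
*The lower bound holds under (i) and (ii)(a) alone, with constants depending only on $F(2)$.*

In both theorems the constants depend only on those in (iv) and, if it is used, (ii)(b′). They do not depend on $t$. The theorems therefore contain [GH, Theorems 1 and 2], including their uniformity in $t$ and their weak BK versions. The errors there are $C\theta^{3/4}$, except for $\theta^{1/2}\log\theta$ in the lower bound on $F$. An error of order $\theta^{1/2}$ is unavoidable, as one sees by adding a constant to the parabolic Airy line ensemble.

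For the multi-point result, take distinct $x_1,\dots,x_k\in[-n,n]$ and $u_1,\dots,u_k\in[0,n^2]$. Let $h$ be the least concave function with $h\ge p$ and $h(x_i)\ge p(x_i)+u_i$ for all $i$. Set
$$S=\frac14\int_{-2n}^{2n}\big(h'(x)^2-p'(x)^2\big)\,dx .$$

**Theorem 3 (Multi-point tail).** *Assume (i)–(iv) and fix $k$. There is $C$ such that, for all large integers $n$ and all such $x_i,u_i$,*
$$e^{-S-Cn}\le\mathbb P\big(A(x_i)\ge u_i\text{ for all }i\big)\le e^{-S+n(\log n)^C}.$$

Here the constants may also depend on $k$, on a lower bound for $t$, and on a number $K\ge0$ with $F(-K)\ge0.9$. For $k=2$ we recover the three exponents of [GH, Theorem 3], though with a different form of error term (Remark 4.2). The limit shape theorems of [GH] are neither used nor reproved.

### 1.3. Previous work

For the Airy$_2$ process the constant $\frac43$ goes back to Tracy and Widom [TW94]. Corwin and Ghosal [CG20] obtained the exponent $\frac32$ for the KPZ equation, uniformly in $t\ge t_0$. Assumptions (i)–(iv) are verified for both models in [GH, Theorem 2.7], using [GHZ25] for (b′). Ratios of tail probabilities are estimated in [GHZ23]. Leading-order multi-point rates appear in [LT23] for the KPZ equation and in [DDV24] at zero temperature.

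Several of our ingredients come from [GH]. They bound the tail by a Gaussian probability divided by a partition function, and they place boundary points on extended tangent lines when proving their limit shape. We combine these two devices in one step. Their Proposition 4.5, which compares the density at two heights, is the closest precedent for our Proposition 3.2. The Dirichlet energy appears as a heuristic in [GH, Section 1.9.5] and [Dau24]. Removing a parabola by a change of measure is classical for a single bridge [FS05], and has been used for the KPZ line ensemble in [DS26].

### 1.4. Proof outline

*The upper bound on the tail.* Let $z\approx\theta^{1/2}$. The tangents to $p$ through $(0,z^2)$ touch it at $\pm z$. Resampling on $[-z,z]$ requires precise control of $\mathcal L_1(\pm z)$, which is why [GH] need a limit shape. We resample on $[-3z,3z]$ instead, with the endpoints raised to the tangents. The extra straight pieces add the same energy to the Gaussian probability and to the partition function, so the ratio is still sharp.

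At $\pm3z$ the tangents are $4z^2$ above the parabola. The curve exceeds them only on a deeper one-point tail event, and we get a recursion that bounds $F(\theta)$ in terms of $F(2\theta)$.

*The other three bounds.* The event that $\mathcal L_1\ge p$ on $[-m,m]$ has probability at least $e^{-Cm}$. Let $\rho_m$ be the density of $\mathcal L_1(0)$ on this event. Shifting a path upward can only increase its Gibbs weight, whatever the second curve is. Computing the Cameron–Martin cost of a suitable shift shows that
$$y\mapsto e^{\frac43y^{3/2}}\rho_m(y)\quad\text{is nondecreasing on }[0,m^2].$$
Take $m\approx\theta^{1/2}$. Comparing $\theta$ with smaller heights gives both lower bounds. Comparing it with larger heights bounds the density by the tail.

**Organization and notation.** Section 2 collects the tools, Section 3 proves Theorems 1 and 2, and Section 4 proves Theorem 3. The constant $C$ may change from line to line. For a measure $\nu$ on paths $f$, we write $\nu[\Phi;E]=\int_E\Phi\,d\nu$.

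## 2. The Gibbs property, monotonicity & Brownian estimates

### 2.1. The Gibbs property

Let $H_t(s)=2t^{2/3}e^{t^{1/3}s}$ for $t<\infty$, and let $H_\infty(s)=\infty\cdot\mathbf 1_{s>0}$. Given a compact interval $I$ and two endpoint values, let $\mathbb B$ be the law of the corresponding rate two Brownian bridge. For a continuous function $g$, called the *floor*, put
$$W_g(f)=\exp\Big(-\int_IH_t\big(g(x)-f(x)\big)\,dx\Big),\qquad \mathbb Q_g(df)=\frac{W_g(f)\,\mathbb B(df)}{\mathbb B[W_g]}.$$
When $t=\infty$, the endpoints must lie strictly above $g$.

We use the Gibbs property only for the top curve. It says that, given the lower curves and $\mathcal L_1$ off the interior of $I$, the law of $\mathcal L_1|_I$ is $\mathbb Q_{\mathcal L_2}$ with the endpoint values of $\mathcal L_1$. We call this conditioning *resampling on $I$*.

The weight $W_g(f)$ is at most $1$ and is nondecreasing in $f$. Since $H_t(-1)\le8e^{-2}<\frac32$ for every $t$,
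$$W_g(f)\ge e^{-\frac32|I|}\quad\text{whenever } f\ge g+1.\tag{2.1}$$

We need one result from the theory of line ensembles.

**Monotonicity in the boundary data** ([CH14, Lemmas 2.6–2.7] for $t=\infty$, and [CH16, Lemmas 2.6–2.7] for $t<\infty$). *The law $\mathbb Q_g$ is stochastically increasing in $g$ and in the endpoint values. The floor $g\equiv-\infty$ is allowed, so $\mathbb Q_g$ dominates $\mathbb B$.*

### 2.2. A Brownian estimate

For a continuous, piecewise quadratic $\phi$ on $I$, let $\mathcal E(\phi)=\frac14\int_I(\phi')^2$. Define $\int\phi'\,df$ for continuous $f$ by integration by parts. If $\phi$ vanishes at both ends of $I$, the Cameron–Martin formula states that, for measurable $\Phi\ge0$,
$$\mathbb B[\Phi(f)]=\mathbb B\Big[\Phi(f+\phi)\,e^{-\mathcal E(\phi)-\frac12\int\phi'df}\Big].\tag{2.2}$$

The next lemma is the standard lower bound for a shifted Gaussian ball.

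**Lemma 2.1.** *Let $|I|\ge1$. Let $h\ge p$ be continuous and piecewise quadratic on $I$, with the same value $c$ at both ends, and let $\mathbb B$ have both endpoint values equal to $c$. Then*
$$\mathbb B\big[W_{p-2};\ \|f-h\|_\infty\le1\big]\ge e^{-\mathcal E(h)-4|I|}.$$

*Proof.* Apply (2.2) with $\phi=h-c$, and then the symmetry $f\mapsto2c-f$:
$$\mathbb B(\|f-h\|_\infty\le1)=e^{-\mathcal E(h)}\,\mathbb B\Big[\cosh\Big(\tfrac12\int h'df\Big);\ \|f-c\|_\infty\le1\Big].$$
We have $\cosh\ge1$, and Kolmogorov's formula for the supremum of a bridge gives
$$\mathbb B(\|f-c\|_\infty\le1)=2\sqrt{\pi|I|}\sum_{j=1,3,5,\dots}e^{-\pi^2j^2|I|/4}\ge e^{-\frac52|I|}.$$
Finally, $\|f-h\|_\infty\le1$ implies $f\ge p-1$, so (2.1) applies. ∎

### 2.3. Crude control of the first two curves

For $m\in\mathbb N$, let $\mathsf G_m=\{\mathcal L_1\ge p\text{ on }[-m,m]\}$.

**Lemma 2.2.** *Assume (i) and (ii)(a). Then $\kappa:=\frac12F(2)^2$ is positive, and $\mathbb P(\mathsf G_m)\ge\kappa^{2m}$.*

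*Proof.* After resampling on $[-1,1]$, the value $\mathcal L_1(0)$ dominates a Gaussian variable. Hence $F(2)>0$.

By FKG and stationarity, $A(0)\ge2$ and $A(1)\ge2$ hold together with probability at least $F(2)^2$. On that event, resample on $[0,1]$. The curve dominates a bridge from height $1$ to height $1$, which stays positive with probability $1-e^{-1}>\frac12$. Thus $\mathbb P(A\ge0\text{ on }[0,1])\ge\kappa$. Now apply stationarity and FKG to the $2m$ unit intervals of $[-m,m]$. ∎

The BK assumption enters only through the following lemma.

**Lemma 2.3.** *Assume (i), (ii) and (iv). There is $\gamma\ge1$ such that the event*
$$\mathsf{High}_\theta=\Big\{\sup_{[-\theta,\theta]}(\mathcal L_2-p)>(\log\theta)^\gamma\Big\}$$
*satisfies $\mathbb P(\mathsf{High}_\theta\mid\mathcal L_1(0)\ge\theta)\le\frac12$ for all large $\theta$.*

*Proof.* Under (b′), take $x_0=0$, $M=\theta$ and $I=[-\theta,\theta]$.

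Under (b), put $R=(\log\theta)^\gamma$. The probability in question is at most $(2\theta+1)\,\mathbb P(\sup_{[0,1]}A>R)$. We bound this by the "no big max" argument of [CH14], combined with FKG as in [GH].

Let $D\subset(0,1]$ be finite, and let $\chi$ be the largest point of $D$ at which $A>R$, if there is one. For $x\in D$, the event $\{\chi=x,\ A(-1)\ge0\}$ is determined by $\mathcal L_1$ off $(-1,x)$. On this event, resample on $[-1,x]$. Then $\mathcal L_1(0)$ dominates a Gaussian variable of mean $\frac R{1+x}-1\ge\frac R2-1$. Summing over $x$ and using FKG,
$$F(0)\,\mathbb P\big(\max_DA>R\big)\le\mathbb P\big(\max_DA>R,\ A(-1)\ge0\big)\le2F\big(\tfrac R2-1\big).$$
Let $D$ increase to a dense set, and take $\gamma=\max(1,2/\beta)$. By (iv), $F(0)$ is bounded below and the right side is $o(1/\theta)$. ∎

## 3. One-point estimates

### 3.1. Upper bound on the tail

Let $\varepsilon(\theta)=\exp\big(-\frac43\theta^{3/2}+3\theta^{1/2}(\log\theta)^\gamma\big)$.

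**Proposition 3.1.** *Assume (i), (ii) and (iv). For all large $\theta$,*
$$F(\theta)\le4F(2\theta)+\varepsilon(\theta).$$

*Proof of the upper bound in Theorem 2.* For large $\theta$ we have $\varepsilon(2\theta)\le\varepsilon(\theta)/8$. Iterating the proposition $j$ times therefore gives $F(\theta)\le4^jF(2^j\theta)+2\varepsilon(\theta)$. By (iv), the first term tends to $0$ as $j\to\infty$. ∎

*Proof of Proposition 3.1.* Let $R=(\log\theta)^\gamma$ and $z=(\theta-R-2)^{1/2}$. For large $\theta$ we have $1\le3z\le\theta$ and $4z^2\ge2\theta$. Let
$$\mathsf{Fav}=\mathsf{High}_\theta^c\cap\{A(-3z)\le4z^2,\ A(3z)\le4z^2\}.$$
By Lemma 2.3 and stationarity,
$$F(\theta)\le\tfrac12F(\theta)+2F(2\theta)+\mathbb P(\mathcal L_1(0)\ge\theta,\ \mathsf{Fav}).\tag{3.1}$$

Resample on $I=[-3z,3z]$. The event $\mathsf{Fav}$ is determined by the conditioned data. On it, the lowered curve $\mathcal L_1-R-2$ has endpoint values at most $-5z^2$ and floor at most $p-2$. Let $\mathbb B$ have both endpoint values $-5z^2$. By monotonicity and $W_{p-2}\le1$,
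$$\mathbb P(\mathcal L_1(0)\ge\theta,\ \mathsf{Fav})\le\mathbb Q_{p-2}(f(0)\ge z^2)\le\frac{\mathbb B(f(0)\ge z^2)}{\mathbb B[W_{p-2}]}.$$

Under $\mathbb B$, the value $f(0)$ is Gaussian with mean $-5z^2$ and variance $3z$. So the numerator is at most $e^{-6z^3}$.

For the denominator, apply Lemma 2.1 with $h=p$ on $[-z,z]$ and $h(x)=z^2-2z|x|$ for $z\le|x|\le3z$. Here $\mathcal E(h)=\frac23z^3+4z^3$, so the denominator is at least $e^{-\frac{14}3z^3-24z}$.

The ratio is thus at most $e^{-\frac43z^3+24z}$. By convexity, $\frac43z^3\ge\frac43\theta^{3/2}-2\theta^{1/2}(R+2)$. Hence the ratio is at most $\frac12\varepsilon(\theta)$ for large $\theta$, and (3.1) gives the claim. ∎

### 3.2. Lower bound on the tail

The remaining bounds come from the following monotonicity formula, proved in Section 3.4.

**Proposition 3.2.** *Suppose $\mathcal L$ has the $H_t$-Brownian Gibbs property, and let $m\in\mathbb N$. The measure $\mathbb P(\mathcal L_1(0)\in dy,\ \mathsf G_m)$ has a density $\rho_m$ for which $e^{\frac43y^{3/2}}\rho_m(y)$ is nondecreasing on $[0,m^2]$.*

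For $\theta\ge1$, set
$$m=\big\lceil(\theta+1)^{1/2}\big\rceil,\qquad q=\mathbb P(\mathsf G_m,\ \mathcal L_1(0)\le\theta)=\int_0^\theta\rho_m(y)\,dy.$$
Then
$$\kappa^{2m}-F(\theta)\ \le\ q\ \le\ e^{\frac43\theta^{3/2}}\rho_m(\theta)\ \le\ e^{\frac43(\theta+1)^{3/2}}F(\theta).\tag{3.2}$$
The first inequality is Lemma 2.2. The second follows from Proposition 3.2 on $[0,\theta]$, since $\int_0^\infty e^{-\frac43y^{3/2}}dy=(\frac34)^{2/3}\Gamma(\frac53)<1$. The third follows from Proposition 3.2 on $[\theta,\theta+1]$, since $\int_\theta^{\theta+1}\rho_m\le F(\theta)$.

*Proof of the lower bound in Theorem 2.* The two ends of (3.2) give
$$F(\theta)\ge\tfrac12\kappa^{2m}e^{-\frac43(\theta+1)^{3/2}}\ge e^{-\frac43\theta^{3/2}-C\theta^{1/2}}.$$
Only (i) and (ii)(a) have been used. ∎

### 3.3. Density bounds

*Proof of Theorem 1.* By (3.2) and the upper bound in Theorem 2, we have $q\ge\frac12\kappa^{2m}\ge e^{-C\theta^{1/2}}$ for large $\theta$.

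Let $w(y)=\mathbb P(\mathsf G_m\mid\mathcal L_1(0)=y)$. Then $\rho_m=w\rho$ off a null set, which may be chosen to serve for all $m\in\mathbb N$. By (iii), $w$ is nondecreasing, so
$$q=\int_{-\infty}^\theta w(y)\rho(y)\,dy\le w(\theta)\le1.$$
Hence $\rho_m(\theta)\le\rho(\theta)\le\rho_m(\theta)/q$. Combining this with (3.2),
$$q\,e^{-\frac43\theta^{3/2}}\le\rho(\theta)\le q^{-1}e^{2(\theta+1)^{1/2}}F(\theta).$$
The bounds on $q$ and $F(\theta)$ complete the proof. ∎

### 3.4. The monotonicity formula

*Proof of Proposition 3.2.* Resample on $[-m,m]$, and write $W=W_{\mathcal L_2}$. Disintegrate the bridge law as $\mathbb B=\int\mathbb B_y\,dy$. Here $\mathbb B_y$ is the law of the bridge pinned at $f(0)=y$, multiplied by the Gaussian density of $f(0)$ at $y$. A density of the measure in the statement is
$$\rho_m(y)=\mathbb E\left[\frac{\mathbb B_y[W;\ f\ge p]}{\mathbb B[W]}\right].$$
So it suffices to show, for all boundary data and all $0\le r<s\le m$, that
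$$\mathbb B_{s^2}[W;\ f\ge p]\ge e^{-\frac43(s^3-r^3)}\,\mathbb B_{r^2}[W;\ f\ge p].\tag{3.3}$$

Disintegrating (2.2) gives
$$\mathbb B_{y+\phi(0)}[\Phi(f)]=\mathbb B_y\Big[\Phi(f+\phi)\,e^{-\mathcal E(\phi)-\frac12\int\phi'df}\Big].\tag{3.4}$$
This holds for every $y$. Indeed, both sides are continuous in $y$ when $\Phi$ is bounded and continuous, and such $\Phi$ determine a finite measure.

Take $y=r^2$ and
$$\phi(x)=(s-|x|)_+^2-(r-|x|)_+^2 .$$
Then $\phi\ge0$ and $\phi(0)=s^2-r^2$, while $\phi$ and $\phi'$ vanish at $\pm m$. Also
$$\phi''=2\cdot\mathbf 1_{\{r<|x|<s\}}-4(s-r)\delta_0,\qquad\mathcal E(\phi)=2r(s-r)^2+\tfrac23(s-r)^3 .$$
If $f(0)=r^2$ and $f\ge p$, then
$$\tfrac12\int\phi'\,df=2(s-r)r^2-\int_{r<|x|<s}f(x)\,dx\le2(s-r)r^2+\tfrac23(s^3-r^3).$$
Since $2(s-r)r^2+\mathcal E(\phi)=\frac23(s^3-r^3)$, every such $f$ satisfies
$$\mathcal E(\phi)+\tfrac12\int\phi'\,df\le\tfrac43(s^3-r^3).$$

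Now take $\Phi(f)=W(f)\mathbf 1_{\{f\ge p\}}$ in (3.4). This function is nondecreasing, so $\Phi(f+\phi)\ge\Phi(f)$, and (3.3) follows. ∎

This completes the proofs of Theorems 1 and 2.

## 4. Multi-point estimates

We keep the notation of Theorem 3. The tangents to $p$ at $\pm2n$ lie on or above every point $(x_i,p(x_i)+u_i)$. Hence $h$ and $p$ have the same value and slope at $\pm2n$. In particular $|h'|\le4n$ on $[-2n,2n]$, and so $S\le16n^3$. For $r\ge0$, let
$$E_r=\{f:\ f(x_i)\ge p(x_i)+u_i-r\text{ for all }i\},$$
and let $E=\{\mathcal L_1\in E_0\}$ be the event in the theorem.

### 4.1. A bridge above the parabola

**Lemma 4.1.** *Let $2n\le T\le5n$. Let $\mathbb Q^T$ be the law $\mathbb Q_{p-2}$ on $[-T,T]$ with both endpoint values equal to $p(T)+(T-2n)^2$. For $r\ge1$,*
$$e^{-S-Cn}\le\mathbb Q^T(E_r)\le e^{-S+Cnr}.$$

*Proof.* Let $\hat h$ and $\hat p$ agree with $h$ and $p$ on $[-2n,2n]$ and continue along the tangents up to $\pm T$. Both have the prescribed endpoint values, and $\mathcal E(\hat h)-\mathcal E(\hat p)=S$. We claim that
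$$e^{-\mathcal E(\hat h)-8T}\le\mathbb B[W_{p-2};E_r]\le e^{-\mathcal E(\hat h)+Cnr}.\tag{4.1}$$
The case $k=0$, $r=1$ of (4.1) estimates $\mathbb B[W_{p-2}]$, with $\hat p$ in place of $\hat h$. The lemma then follows by division.

The lower bound in (4.1) is Lemma 2.1. For the upper bound we use a linear functional, as in [GH, Remark 2.19]. The measure $\mu=-\frac12\hat h''$ is positive and has mass $4n$. It consists of Lebesgue measure on $\{h=p\}\cap[-2n,2n]$, together with atoms at points $x_i$ where $h(x_i)=p(x_i)+u_i$.

We have $H_t(s)\ge t^{4/3}s_+^2\ge s-\frac14t^{-4/3}$ for finite $t$, and $H_\infty(s)\ge s$. Use this on $\{h=p\}\cap[-2n,2n]$, use $H_t\ge0$ elsewhere, and use the definition of $E_r$ at the atoms. The result is
$$W_{p-2}(f)\,\mathbf 1_{E_r}(f)\le\exp\Big(Cnr+\int(f-\hat h)\,d\mu\Big).$$
The integral equals $\frac12\int\hat h'\,d(f-\hat h)$. By (2.2) with $\phi=\hat h-\hat h(T)$, its exponential has $\mathbb B$-mean $e^{-\mathcal E(\hat h)}$. ∎

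### 4.2. Transfer to the line ensemble

*Proof of the lower bound in Theorem 3.* On $I=[-2n,2n]$ we have $W_{\mathcal L_2}W_{p-1}=W_g$, where
$$g=t^{-1/3}\log\big(e^{t^{1/3}\mathcal L_2}+e^{t^{1/3}(p-1)}\big)\ge p-1.$$
For $t=\infty$, take $g=\max(\mathcal L_2,p-1)$.

Let $V=W_{p-1}(\mathcal L_1)\le1$ and $D=\{A(-2n)\ge1,\ A(2n)\ge1\}$. On $D$, lowering everything by $1$ and using monotonicity gives $\mathbb Q_g(E_0)\ge\mathbb Q^{2n}(E_1)$. Resampling on $I$, we get
$$\mathbb P(E)\ge\mathbb E[V;\ D\cap E]=\mathbb E[V\,\mathbb Q_g(E_0);\ D]\ge\mathbb E[V;D]\;\mathbb Q^{2n}(E_1).$$
By (2.1), FKG and Lemma 2.2,
$$\mathbb E[V;D]\ge e^{-6n}\,\mathbb P(\mathsf G_{2n}\cap D)\ge e^{-6n}\kappa^{4n}F(1)^2.$$
Lemma 4.1 finishes the proof. ∎

*Proof of the upper bound in Theorem 3.* Let $\mathsf{High}=\mathsf{High}_{n^3}$, $R=(3\log n)^\gamma$ and $X=\{0,x_1,\dots,x_k\}$. Let $\eta$ be the conditional probability of $\mathsf{High}$ given that $A=9n^2$ at every point of $X$. By (iii), $\mathbb P(\mathsf{High}\mid A|_X)$ is at least $\eta$ when $\min_XA\ge9n^2$, and at most $\eta$ when $\max_XA\le9n^2$.

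We first show that $\eta\le\frac23$. Condition on $A(0)\ge n^3$. By FKG, both $A(-2n)$ and $A(2n)$ are at least $-K$ with probability at least $0.81$. On that event, resample on $[-2n,0]$ and on $[0,2n]$. Each $\mathcal L_1(x_i)$ then dominates a Gaussian variable with mean at least $\frac12n^3-4n^2-K$ and variance at most $n$. For large $n$, a union bound gives
$$\mathbb P\big(\min_XA\ge9n^2\ \big|\ A(0)\ge n^3\big)\ge\tfrac34 .$$
Lemma 2.3 now yields $\frac34\eta\le\frac12$.

Since $E$ is determined by $A|_X$, it follows that
$$\mathbb P(E\cap\mathsf{High})\le\tfrac23\mathbb P(E)+(k+1)F(9n^2).$$
Next resample on $[-5n,5n]$. If $\mathsf{High}$ fails and both $A(\pm5n)$ are at most $9n^2$, then the law of $\mathcal L_1-R-2$ is dominated by $\mathbb Q^{5n}$. Therefore
$$\tfrac13\mathbb P(E)\le(k+3)F(9n^2)+\mathbb Q^{5n}(E_{R+2}).$$
For large $n$, Theorem 2 gives $F(9n^2)\le e^{-16n^3}\le e^{-S}$. Lemma 4.1 bounds the last term by $e^{-S+CnR}$. ∎

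**Remark 4.2 (Two points).** With $\psi=h-p$, integration by parts gives $S=\int(\frac14(\psi')^2+\psi)$. A tangent segment from a vertex at height $u$ above the parabola contributes $\frac23u^{3/2}$ to this integral. A chord of horizontal length $d$ between vertices at heights $u$ and $v$ contributes
$$\frac{(u-v)^2}{4d}+\frac{d(u+v)}2-\frac{d^3}{12}.$$

Consider the event $\{\mathcal L_1(-\theta^{1/2})\ge a\theta,\ \mathcal L_1(\theta^{1/2})\ge b\theta\}$ with $a\ge b>-1$. Here $d=2\theta^{1/2}$, $u=(1+a)\theta$ and $v=(1+b)\theta$, and we may take $n=\lceil((2+a)\theta)^{1/2}\rceil$. There are three cases.

- If $h$ follows the chord between the two points, then
$$S=\frac{\theta^{3/2}}{24}\Big[3(a-b)^2+24(a+b)+16\big((1+a)^{3/2}+(1+b)^{3/2}\big)+32\Big].$$
- If $h$ returns to the parabola between them, then $S=\frac43\theta^{3/2}\big[(1+a)^{3/2}+(1+b)^{3/2}\big]$.
- If only the higher point is a vertex of $h$, then $S=\frac43\theta^{3/2}(1+a)^{3/2}$.

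These are the exponents of [GH, Theorem 3].

## References

[CG20] I. Corwin and P. Ghosal. KPZ equation tails for general initial data. *Electron. J. Probab.* 25 (2020).

[CH14] I. Corwin and A. Hammond. Brownian Gibbs property for Airy line ensembles. *Invent. Math.* 195 (2014), 441–508.

[CH16] I. Corwin and A. Hammond. KPZ line ensemble. *Probab. Theory Related Fields* 166 (2016), 67–185.

[Dau24] D. Dauvergne. Wiener densities for the Airy line ensemble. *Proc. Lond. Math. Soc.* 129 (2024), e12638.

[DDV24] S. Das, D. Dauvergne and B. Virág. Upper tail large deviations of the directed landscape. arXiv:2405.14924.

[DS26] D. Dauvergne and F. Syed. Bulk heights of the KPZ line ensemble. arXiv:2602.06876.

[FS05] P. L. Ferrari and H. Spohn. Constrained Brownian motion: fluctuations away from circular and parabolic barriers. *Ann. Probab.* 33 (2005), 1302–1325.

[GH] S. Ganguly and M. Hegde. Sharp upper tail behavior of line ensembles via the tangent method. arXiv:2208.08922.

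[GHZ23] S. Ganguly, M. Hegde and L. Zhang. Brownian bridge limit of path measures in the upper tail of KPZ models. arXiv:2311.12009.

[GHZ25] S. Ganguly, M. Hegde and L. Zhang. van den Berg-Kesten–type correlation inequalities for disjoint polymers in the KPZ universality class. arXiv:2512.17823.

[LT23] Y. Lin and L.-C. Tsai. Spacetime limit shapes of the KPZ equation in the upper tails. arXiv:2304.14380.

[TW94] C. A. Tracy and H. Widom. Level-spacing distributions and the Airy kernel. *Comm. Math. Phys.* 159 (1994), 151–174.
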